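\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lo}{{\sf lo}}
\newcommand{\hi}{{\sf hi}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{The Quantum Query Complexity of Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many entries of a square matrix a quantum algorithm must query to compute a relative-error low-rank approximation. The answer is tight up to polylogarithmic factors in the dimension, the rank and the accuracy simultaneously, and it involves no data-dependent parameter. We prove the following.
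\begin{itemize}
\item \textbf{Low-rank approximation:} For all $1\le k\le n$ and $\epsilon\in(0,1]$, the quantum query complexity of $(1+\epsilon)$-approximate rank-$k$ approximation of an $n\times n$ matrix in Frobenius norm is
\[\wt\Theta\big(\min\{n^2,\ nk/\sqrt\epsilon+\sqrt n\,k^{1.5}/\epsilon\}\big).\]
The previous algorithm [Song, Woodruff and Zhang, 2025] has leading term $n^{1.5}\sqrt{k/\epsilon}$.
\item \textbf{Principal component analysis:} Finding the top-$k$ eigenspace of a matrix with eigenvalue gap $\gamma$, to small constant accuracy, takes $\wt\Theta(\min\{n^2,n^{1.5}\sqrt k/\gamma\})$ queries. For constant gap, the known bounds were $n^{1.5+o(1)}k$ and $\wt\Omega(n^{1.5})$ [Chen, Gily\'en and de Wolf, SODA'25].
\item \textbf{Running time and tensors:} In time $n^{q/2}\poly(k/\epsilon,\log n)$, we reduce $(1+\epsilon)$-approximate rank-$k$ approximation of an order-$q$ tensor to an instance of side length $O(k/\epsilon)$. The exponent $q/2$ is optimal. For $q=3$, this answers a question of Song, Woodruff and Zhang, who obtained ratio $2+\epsilon$ with exponent $2$.
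\end{itemize}
\end{abstract}

\section{Introduction}

Given a matrix $A\in\R^{n\times n}$, a rank $k$ and an accuracy $\epsilon$, the \emph{low-rank approximation} problem asks for a classical description of a matrix $B$ of rank at most $k$ with
\begin{equation}\label{eq:lra}
\|A-B\|_F^2\le(1+\epsilon)\OPT,\qquad \OPT:=\|A-A_k\|_F^2,
\end{equation}
where $A_k$ is a best rank-$k$ approximation. A classical algorithm must read $\Omega(n^2)$ entries, because one entry can carry all the mass. Sketching matches this bound up to an additive $n\poly(k/\epsilon)$ in running time~\cite{cw13}. Doing better classically requires structure. For example, $\wt\Theta(nk/\epsilon)$ entries are necessary and sufficient for large positive semidefinite matrices~\cite{bcw20}.

Two quantum algorithms beat $n^2$ with nothing more than query access to the entries. Song, Woodruff and Zhang~\cite{swz25} achieve~\eqref{eq:lra} by sampling columns according to ridge leverage scores, in time $\wt O(n^{1.5}\sqrt{k/\epsilon})$ when $n\gg\poly(k/\epsilon)$. Chen, Gily\'en and de Wolf~\cite{cgw25} find the top-$k$ eigenspace of a matrix with constant eigenvalue gap in time $n^{1.5+o(1)}k$. They prove a lower bound of $\wt\Omega(n^{1.5})$ for $k=1$ and ask for a better dependence on $k$.

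Both approaches stop at $n^{1.5}$, whereas unstructured search only rules out $o(n)$. Which is the true cost of low-rank approximation, and how does it depend on $k$ and $\epsilon$? Our main theorem answers both questions.

\begin{theorem}[Theorems~\ref{thm:upper}, \ref{thm:lb1} and~\ref{thm:lb2}]\label{thm:main}
For all $1\le k\le n$ and $\epsilon\in(0,1]$, the bounded-error quantum query complexity of~\eqref{eq:lra} on $n\times n$ matrices is
\[\wt\Theta\Big(\min\Big\{n^2,\ \frac{nk}{\sqrt\epsilon}+\frac{\sqrt n\,k^{1.5}}{\epsilon}\Big\}\Big).\]
On $n\times d$ matrices with $k\le d\le n$ and $\epsilon\ge k/n$, it is $\wt\Theta(\min\{nd,nk/\sqrt\epsilon\})$.
\end{theorem}

For constant $\epsilon$, the number of queries is therefore nearly linear in the size of the \emph{output}. For constant $k$ and $\epsilon$, the speedup is fully quadratic. There are three regimes: the first term dominates for $\epsilon\ge k/n$, the second dominates for $(k/n)^{1.5}\le\epsilon\le k/n$, and for smaller $\epsilon$ there is no polynomial advantage. The same techniques determine the query complexity of principal component analysis.

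\begin{theorem}[Theorems~\ref{thm:pca} and~\ref{thm:lb2}]\label{thm:main_pca}
There is a constant $c>0$ such that the following holds for $k\le cn$, $\gamma\le c$ and every constant $\alpha\in(0,c]$. Let $A\in\R^{n\times n}$ be symmetric, with $\|A\|\le1$ and a gap of at least $\gamma$ between its $k$-th and $(k+1)$-st largest eigenvalues. Computing the projector onto its top-$k$ eigenspace within $\alpha$ in spectral norm has quantum query complexity $\wt\Theta(\min\{n^2,n^{1.5}\sqrt k/\gamma\})$.
\end{theorem}

These two theorems count queries, and we do not bound the gate complexity of their algorithms. A separate and more elementary algorithm attains the optimal exponent of $n$ in \emph{time}, for tensors as well as matrices.

\begin{theorem}[Informal version of Theorem~\ref{thm:tensor}]\label{thm:main_tensor}
Fix $q\ge2$. In quantum time $n^{q/2}\poly(k/\epsilon,\log n)$, one can reduce $(1+\epsilon)$-approximate rank-$k$ approximation of an order-$q$ tensor of side $n$ to the same problem on an explicit tensor of side $O(k/\epsilon)$. In the same time, one can output a tensor of rank $k\cdot O(k/\epsilon)^{q-2}$ whose cost is at most $1+\epsilon$ times the rank-$k$ optimum.
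\end{theorem}

Whether ratio $1+\epsilon$ is attainable for tensors in sublinear time was left open in~\cite{swz25}. Table~\ref{tab} lists the comparisons.

\begin{table}[!ht]
\caption{Bounds for inputs of side $n$, without polylogarithmic factors. The previous bounds hold for both time and queries. Those of~\cite{swz25} are leading terms for $n\gg\poly(k/\epsilon)$. Entries marked $\dagger$ are tight until they reach $n^2$.}\label{tab}
\centering\small
\begin{tabular}{|l|l|l|l|}\hline
& Reference & Previous & Ours\\\hline
Low-rank, queries & \cite{swz25} & $n^{1.5}k^{0.5}\epsilon^{-0.5}$ & $nk\epsilon^{-0.5}+n^{0.5}k^{1.5}\epsilon^{-1}$ $\dagger$\\\hline
Top-$k$ eigenspace, queries & \cite{cgw25} & $n^{1.5+o(1)}k$ for constant $\gamma$ & $n^{1.5}k^{0.5}\gamma^{-1}$ $\dagger$\\\hline
Low-rank, time & \cite{swz25} & $n^{1.5}k^{0.5}\epsilon^{-0.5}$ & $n\poly(k/\epsilon)$\\\hline
Order-3 tensor, time & \cite{swz25} & $n^2k^{0.5}\epsilon^{-1}$ & $n^{1.5}\poly(k/\epsilon)$\\
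& & ratio $2+\epsilon$, rank $k^2$ & ratio $1+\epsilon$, rank $O(k^2/\epsilon)$\\\hline
\end{tabular}
\end{table}

\paragraph{Our contributions.} The tight bounds rest on three ideas.
\begin{itemize}
\item A procedure that applies a spectral filter of $A$ to $k$ vectors at about $\sqrt k$ times the cost of one. It pays for high spectral resolution only on the components that are not far below the threshold.
\item A power method whose filters start sharp and widen as the iterate grows, so that every step fits in the same budget.
\item A lower bound for recovering signs planted in a matrix with \emph{exactly orthogonal} noise rows. Orthogonality hides the signs without closing a small spectral gap.
\end{itemize}

We build on the following earlier work. Our query algorithms are obtained through the state-conversion theorem of~\cite{lmrss11}. Lemma~\ref{lem:linear} is a Gaussian-error form of multivariate mean estimation~\cite{chj22}. Our filters are linear combinations of unitaries in the sense of~\cite{cw12}. Noisy power iteration is analyzed in~\cite{hp14} and used with quantum subroutines in~\cite{cgw25}. Our lower bounds average query mass over rows, as~\cite{cgw25} do, and treat this mass as a Las Vegas complexity~\cite{by23}. Their last step is a counting argument in the style of~\cite{fggs99}. Theorem~\ref{thm:main_tensor} combines Grover search with classical tools: complete pivoting~\cite{ckm20}, adaptive sampling~\cite{dv06}, projections with small spectral residual~\cite{cw17,bcw20}, and the inner product estimator of~\cite{t19}.

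\paragraph{Roadmap.} Section~\ref{sec:tech} explains the ideas and Section~\ref{sec:conclusion} lists open problems. Appendix~\ref{sec:preli} states the known results we use. Appendix~\ref{sec:prim} constructs our two quantum procedures, and Appendix~\ref{sec:lra} proves the query upper bounds. Appendix~\ref{sec:tensor} treats running time and tensors. The lower bounds are in Appendix~\ref{sec:lb}.

\paragraph{Quantum computation model.} A query returns one entry of $A$ and may be made in superposition. Entries belong to a known finite set of reals. Our upper bounds do not depend on this set, and our lower bounds use entries of $O(\log n)$ bits. When we count queries, all input-independent operations are free, including measurements with real-valued outcomes. When we count time, we use quantum-read/classical-write RAM as in~\cite{swz25}, with unit-cost arithmetic and exact classical linear algebra.

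\section{Technical Overview}\label{sec:tech}

\subsection{Filtering Many Vectors at Once}
Suppose we know a rank-$k$ matrix $B$ whose error is within a constant factor of optimal, and normalize so that $\|A-B\|_F\le1$. Put $H=A^\top A$ and $\tau=\epsilon/k$. The main task is to find a subspace of dimension $\wt O(k)$ that retains each of the top $k$ squared singular values up to $\wt O(\tau)$. In this notation, the budget of Theorem~\ref{thm:main} is $\sqrt k\,(n/\sqrt\tau+\sqrt n/\tau)$.

To separate eigenvalues of $H$ above $\ell$ from those below $\ell-w$, one evolves under the symmetric dilation of $A$ for time about $\sqrt\ell/w$. We encode a block of vectors $X$ as a bosonic coherent state, with one mode per entry. The adversary bound then charges $O(\sqrt n\|X\|_F+\|X^\top X\|_F)$ queries per unit of time. For nearly orthogonal columns, this grows as the square root of their number. Measuring the filtered state returns the filtered block plus standard Gaussian noise.

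\subsection{A Power Method with Widening Filters}
We repeatedly filter the iterate and double it. Using width $\tau$ in every step would be too expensive, and we save in two ways. First, at the levels $\ell$ we use, only $m=O(\min\{n,1/\ell\})$ eigenvalues exceed $\ell/4$. A cheap filter removes the other directions before the sharp filter is applied. Second, noise that enters late is amplified little, so late steps tolerate wide filters. We let the width grow in proportion to the squared norm of the signal, which keeps the cost of each step within budget.

In the output, a direction at distance $x$ below the threshold has variance proportional to at most $1/x$. Its effect on a Rayleigh quotient is proportional to $x$, so the two factors cancel. The iteration is linear and its noise is Gaussian, so the analysis reduces to one scalar recurrence per eigenvalue.

To obtain $B$, we start from Gaussian elimination with complete pivoting, in which a pivot costs $\wt O(n)$ queries. We reach a $\poly(n)$-approximation with $\wt O(k)$ pivots and then apply our own algorithm $O(\log n)$ times.

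\subsection{Running Time and Tensors}
The algorithm of~\cite{swz25} searches over columns and reads a whole column in each Grover iteration. We search over the entries of the residual $A-B$ instead. For a tensor with $N$ entries, sampling one entry by squared magnitude costs $O(\sqrt N)$ queries, and it yields a length-squared sample of a fiber in every mode. Pivoting gives a $2^{O(k)}\poly(N)$-approximation, so $O(k+\log N)$ rounds of sampling reach relative error. Keeping $O(k/\epsilon)$ directions per mode avoids the factor $2$ that is lost by keeping $k$.

\subsection{Query Lower Bounds}
Both hard instances contain $X=O+\delta ZW^\top$, where $Z$ is a hidden sign matrix, $W$ is a known orthonormal frame, and the noise $O$ satisfies $OW=0$. Independent noise rows give the term $nk/\sqrt\epsilon$. For the second term, we make the noise rows orthogonal. After rescaling and appending the rows of $W^\top$, all nonzero singular values are close to $1$, and $Z$ alone creates a gap of order $\delta$.

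Conditioned on the other rows, each noise row is Gaussian in a random subspace. The output probabilities of an algorithm that makes few queries to that row are then entire functions of the planted shift. They are bounded on real shifts and grow slowly on complex ones. The three-lines theorem makes them exponentially close to polynomials of degree $k/100$, and such polynomials cannot identify $k$ signs.

\section{Conclusion}\label{sec:conclusion}
We have determined, up to polylogarithmic factors, the quantum query complexity of low-rank approximation of square matrices and of constant-accuracy principal component analysis. Three questions remain.
\begin{itemize}
\item \textbf{Gate complexity.} What is the best dependence on $k$ and $\epsilon$ in running time?
\item \textbf{Rectangular matrices.} Our bounds for $n\times d$ matrices need not match when $\epsilon<k/n$ and $d\ll n$.
\item \textbf{Accuracy of the eigenspace.} Theorem~\ref{thm:pca} pays a factor $\alpha^{-2}$. Does $\alpha^{-1}$ suffice?
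\end{itemize}

\begin{thebibliography}{LMR$^+$11}\small
\bibitem[BBC$^+$01]{bbc01} R. Beals, H. Buhrman, R. Cleve, M. Mosca, R. de Wolf. Quantum lower bounds by polynomials. \emph{J. ACM}, 2001.
\bibitem[BCW20]{bcw20} A. Bakshi, N. Chepurko, D. Woodruff. Robust and sample optimal algorithms for PSD low-rank approximation. FOCS 2020.
\bibitem[BHMT02]{bhmt02} G. Brassard, P. H{\o}yer, M. Mosca, A. Tapp. Quantum amplitude amplification and estimation. \emph{Contemp. Math.} 305, 2002.
\bibitem[BY23]{by23} A. Belovs, D. Yolcu. One-way ticket to Las Vegas and the quantum adversary. arXiv:2301.02003.
\bibitem[CGW25]{cgw25} Y. Chen, A. Gily\'en, R. de Wolf. A quantum speed-up for approximating the top eigenvectors of a matrix. SODA 2025. arXiv:2405.14765.
\bibitem[CHJ22]{chj22} A. Cornelissen, Y. Hamoudi, S. Jerbi. Near-optimal quantum algorithms for multivariate mean estimation. STOC 2022. arXiv:2111.09787.
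\bibitem[CKM20]{ckm20} A. Cortinovis, D. Kressner, S. Massei. On maximum volume submatrices and cross approximation for symmetric semidefinite and diagonally dominant matrices. \emph{Linear Algebra Appl.}, 2020. arXiv:1902.02283.
\bibitem[CW12]{cw12} A. Childs, N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Inf. Comput.}, 2012.
\bibitem[CW13]{cw13} K. Clarkson, D. Woodruff. Low rank approximation and regression in input sparsity time. STOC 2013.
\bibitem[CW17]{cw17} K. Clarkson, D. Woodruff. Low-rank PSD approximation in input-sparsity time. SODA 2017.
\bibitem[DH96]{dh96} C. D\"urr, P. H{\o}yer. A quantum algorithm for finding the minimum. quant-ph/9607014.
\bibitem[DKM06]{dkm06} P. Drineas, R. Kannan, M. Mahoney. Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication. \emph{SIAM J. Comput.}, 2006.
\bibitem[DV06]{dv06} A. Deshpande, S. Vempala. Adaptive sampling and fast low-rank matrix approximation. RANDOM 2006.
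\bibitem[FGGS99]{fggs99} E. Farhi, J. Goldstone, S. Gutmann, M. Sipser. Bound on the number of functions that can be distinguished with $k$ quantum queries. \emph{Phys. Rev. A}, 1999.
\bibitem[HMT11]{hmt11} N. Halko, P.-G. Martinsson, J. Tropp. Finding structure with randomness. \emph{SIAM Review}, 2011.
\bibitem[HP14]{hp14} M. Hardt, E. Price. The noisy power method: A meta algorithm with applications. NIPS 2014.
\bibitem[LMR$^+$11]{lmrss11} T. Lee, R. Mittal, B. Reichardt, R. \v{S}palek, M. Szegedy. Quantum query complexity of state conversion. FOCS 2011. arXiv:1011.3020.
\bibitem[SWZ19]{swz19} Z. Song, D. Woodruff, P. Zhong. Relative error tensor low rank approximation. SODA 2019. arXiv:1704.08246.
\bibitem[SWZ25]{swz25} Z. Song, D. Woodruff, L. Zhang. Sublinear time quantum sensitivity sampling. arXiv preprint, September 2025.
\bibitem[Tan19]{t19} E. Tang. A quantum-inspired classical algorithm for recommendation systems. STOC 2019.
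\bibitem[Ver12]{v12} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.
\end{thebibliography}

\appendix

\section{Preliminaries}\label{sec:preli}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\sigma_j$ for the $j$-th largest singular value (zero beyond the rank), and $P_S$ for the orthogonal projector onto $S$. Inner products are conjugate-linear in the first argument. The letter $G$, with or without a subscript, denotes a matrix of independent standard Gaussians. The notation $\wt O$ hides polylogarithmic factors in $n$ and the inverse accuracy parameters. We assume that $n$ exceeds a sufficiently large constant.

\subsection{Random Matrices and Pivoting}

\begin{lemma}[see \cite{v12} and Section 10 of~\cite{hmt11}]\label{lem:gauss}
\leavevmode
\begin{enumerate}
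\item If $G$ is $a\times b$ with $a\ge b$, each of the bounds $\sigma_b(G)\ge\sqrt a-\sqrt b-u$ and $\|G\|\le\sqrt a+\sqrt b+u$ fails with probability at most $e^{-u^2/2}$.
\item If $X$ has $r$ independent $N(0,\Sigma)$ columns, then $\|X\|^2=O(\tr\Sigma+r\|\Sigma\|)$ except with probability $e^{-r}$.
\item With probability $0.999$, all singular values of a uniform $a\times b$ sign matrix, $a\ge b$, are $\sqrt a\pm O(\sqrt b)$.
\end{enumerate}
\end{lemma}

\emph{Complete pivoting} starts from a matrix $E_0=E$. Step $t$ finds an entry $(i,j)$ of $E_{t-1}$ of largest modulus $\pi_t$, and sets $E_t=E_{t-1}-E_{t-1}(\cdot,j)E_{t-1}(i,\cdot)/E_{t-1}(i,j)$. If a residual vanishes, all later pivots are defined to be zero.

\begin{lemma}[cf.\ the analysis of cross approximation in~\cite{ckm20}]\label{lem:pivot}
For all $t$ and $k$, we have $\pi_1\cdots\pi_t\le\sigma_1(E)\cdots\sigma_t(E)$ and $\min_{t\le k+1}\pi_t\le4^k\sigma_{k+1}(E)$.
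\end{lemma}
\begin{proof}
Assume the pivots are nonzero. The submatrix on the first $t$ pivot rows and columns factors as $LDU$. Here $D$ is diagonal and holds the signed pivots, and $L,U$ are unit triangular with entries in $[-1,1]$. The singular values of a submatrix are at most those of $E$, so taking determinants gives the first claim. For $t=k+1$, back substitution bounds the absolute row and column sums of $L^{-1}$ and $U^{-1}$ by $2^k$. Hence $\sigma_{k+1}(LDU)\ge4^{-k}\min_{t\le k+1}\pi_t$.
\end{proof}

\subsection{Quantum Primitives}

\begin{lemma}[\cite{dh96,bhmt02}]\label{lem:grover}
Given query access to $x\in\R^N$, each of the following takes $\wt O(\sqrt N\log(1/\xi))$ queries and time, with failure probability $\xi$: finding an entry of largest modulus; computing $\rho\in[\|x\|,2\|x\|]$; and, if $x\ne0$, sampling $i$ with probability $x_i^2/\|x\|^2$.
\end{lemma}
The last two tasks are amplitude estimation and amplification for the amplitudes $x_i/(\sqrt N\|x\|_\infty)$.

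Let $\cal D$ be a finite set of inputs, and let $e$ range over the positions of an input. For a ${\cal D}\times{\cal D}$ matrix $\Gamma$ with zero diagonal, let $\|\Gamma\|_\Delta$ be the least $\beta$ for which there are vectors satisfying
\[\Gamma(A,A')=\sum_{e:A_e\ne A'_e}\langle u_{A,e},v_{A',e}\rangle,\qquad\sum_e\|u_{A,e}\|^2\le\beta,\qquad\sum_e\|v_{A,e}\|^2\le\beta\]
for all $A,A'\in\cal D$. This is a norm, the filtered $\gamma_2$ norm of~\cite{lmrss11}. Let $J$ be the all-ones matrix.

\begin{lemma}[Theorem 4.1 of~\cite{lmrss11}]\label{lem:lmrss}
Let unit vectors $(\psi_A)_{A\in\cal D}$ have Gram matrix $\Gamma$ with $\|J-\Gamma\|_\Delta\le\beta$. For $\xi\in(0,1/2)$, some algorithm makes at most $\beta\poly(1/\xi)$ queries and prepares $\psi_A$ within trace distance $\xi$ on every input $A\in\cal D$.
\end{lemma}
The cited theorem assumes that $\beta$ exceeds its error parameter. For smaller $\beta$ no query is needed, since $|1-\Gamma(A,A')|\le\beta$ for all pairs.

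\section{Gaussian Measurements of Matrix Functions}\label{sec:prim}

In this section $B\in\R^{n\times n}$ is known, and the input is promised to satisfy $\|R\|_F\le1$ for $R:=A-B$. For a second input $A'$, write $R'=A'-B$. Put $H=A^\top A$.

\emph{Convention.} To \emph{sample} a random variable means to do so within total variation distance $\xi$, at the cost of a factor $\poly(1/\xi)$ in queries. Our algorithms make polylogarithmically many calls. We therefore take $1/\xi$ polylogarithmic, hide it in $\wt O$, and analyze the calls as exact. If a promise fails, a call makes the same number of queries and returns an arbitrary matrix. ``With high probability'' means except with probability $1/\log^cn$, for a constant $c$ as large as we like.

\subsection{The Cost of a Path of States}

\begin{lemma}\label{lem:path}
Let $\psi_A(u)$, $u\ge0$, be unit vectors whose Gram matrix $\Gamma_u$ is Lipschitz in $u$. Suppose that for almost every $u$ there are vectors $\phi_{A,e}$ with $\sum_e\|\phi_{A,e}\|^2\le\Phi(u)^2$ such that, for all $A,A'$,
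\[\partial_u\Gamma_u(A,A')=i\sum_e(R'_e-R_e)z_e,\qquad z_e=\langle\phi_{A,e},\psi_{A'}\rangle=\langle\psi_A,\phi_{A',e}\rangle.\]
Then $\|\Gamma_{u_1}-\Gamma_0\|_\Delta\le2\int_0^{u_1}\Phi(u)\,du$ for every $u_1$.
\end{lemma}
\begin{proof}
Fix $u$ with $\Phi=\Phi(u)>0$, and set
\[u_{A,e}=\big(\Phi^{-1/2}\phi_{A,e},\ \Phi^{1/2}R_e\psi_A\big),\qquad v_{A,e}=i\big(\Phi^{1/2}R_e\psi_A,\ -\Phi^{-1/2}\phi_{A,e}\big).\]
Then $\langle u_{A,e},v_{A',e}\rangle=i(R'_e-R_e)z_e$, which vanishes when $A_e=A'_e$. Both sums of squared norms are at most $\Phi+\Phi\|R\|_F^2\le2\Phi$. So $\|\partial_u\Gamma_u\|_\Delta\le2\Phi$, and we integrate.
\end{proof}

\begin{lemma}[Linear measurements]\label{lem:linear}
Let $L:\R^{n\times n}\to\R^N$ be a known linear map with Hilbert--Schmidt norm $\|L\|_{\rm HS}$. We can sample $L(A)+\eta G$ with $\wt O(\|L\|_{\rm HS}/\eta)$ queries.
\end{lemma}
\begin{proof}
Work in $L^2$ of a standard Gaussian $g\in\R^N$. Let $L_e$ be the image of the $e$-th matrix unit, and put
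\[\psi_A(u)=\exp\big(iu\langle g,L(R)\rangle/(2\eta)\big),\qquad\phi_{A,e}=\langle g,L_e\rangle\,\psi_A(u)/(2\eta).\]
Lemma~\ref{lem:path} applies with $\Phi=\|L\|_{\rm HS}/(2\eta)$. We have $\Gamma_0=J$ and $\Gamma_1(A,A')=\exp(-\|L(A)-L(A')\|^2/(8\eta^2))$. The latter is also the Gram matrix of the square roots of the densities of $N(L(A),\eta^2I)$. Prepare these square roots by Lemma~\ref{lem:lmrss} and measure.
\end{proof}

\subsection{Spectral Filters}

Define $\nu(X)=\sqrt n\|X\|_F+\|X^*X\|_F$. Let $\Pi_\ell$ be the spectral projector of $H$ onto eigenvalues above $\ell/4$.

\begin{lemma}[Filtered measurements]\label{lem:filter}
For $0<w\le\ell/2$, there is a function $F_{\ell,w}:[0,\infty)\to[0,1]$, equal to $0$ on $[0,\ell-w]$ and to $1$ on $[\ell,\infty)$, with the following property. Given $X\in\R^{n\times r}$ and the promises $\nu(X)\le\nu_1$ and $\nu(\Pi_\ell X)\le\nu_2$, we can sample $F_{\ell,w}(H)X+G$ with
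\[\wt O\big(\nu_1/\sqrt\ell+\nu_2\sqrt\ell/w\big)\]
queries, where $\wt O$ also hides powers of $\log(\ell/w)$.
\end{lemma}
\begin{proof}
\emph{Step 1: coherent states.} For $x,y$ in a complex Hilbert space, define
\[|x\rangle=e^{-\|x\|^2/2}\bigoplus_{j\ge0}\frac{x^{\otimes j}}{\sqrt{j!}},\qquad|x;y\rangle=e^{-\|x\|^2/2}\,\frac{d}{ds}\Big|_{s=0}\bigoplus_{j\ge0}\frac{(x+sy)^{\otimes j}}{\sqrt{j!}}.\]
Then $\langle x|x'\rangle=\exp(\langle x,x'\rangle-\|x\|^2/2-\|x'\|^2/2)$. Differentiating the exponential series gives
\begin{equation}\label{eq:coh}
\langle x'|x;y\rangle=\langle x',y\rangle\langle x'|x\rangle,\qquad\big\||x;y\rangle\big\|^2=\|y\|^2+|\langle x,y\rangle|^2.
\end{equation}

\emph{Step 2: the filter.} Let $a=\sqrt{\ell-w}$, $b=\sqrt\ell$ and $\theta=b-a\ge w/(2\sqrt\ell)$. Let $h$ be the indicator of $[-\frac{a+b}2,\frac{a+b}2]$ convolved three times with the uniform density on $[-\theta/6,\theta/6]$. The even function $f=1-h$ takes values in $[0,1]$, vanishes on $[-a,a]$, and equals $1$ outside $(-b,b)$. Put $F_{\ell,w}(\lambda)=f(\sqrt\lambda)$. Fourier inversion gives $f(\sigma)=\int e^{it\sigma}\mu(dt)$ for the signed measure
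\[\mu(dt)=\delta_0(dt)-\frac{\sin((a+b)t/2)}{\pi t}\Big(\frac{\sin(\theta t/6)}{\theta t/6}\Big)^3dt.\]
Splitting at $|t|=1/b$ and $|t|=1/\theta$ shows that $\Lambda:=|\mu|(\R)$ satisfies $1\le\Lambda=O(\log(\ell/w))$. Let $\bar\mu=|\mu|/\Lambda$ and $\omega(u)=\bar\mu\{|t|>u\}$. Then $\omega(u)\le\min\{1,O((\theta u)^{-3})\}$, so
\begin{equation}\label{eq:tail}
\int_0^\infty\sqrt{\omega(u)}\,du=O(\sqrt\ell/w).
\end{equation}

\emph{Step 3: one pass through the filter.} Let $M=\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)=\sum_eA_eK_e$. For $e=(i,j)$, the matrix $K_e$ has ones at $(i,n+j)$ and $(n+j,i)$, so $\sum_eK_e^2=nI$. Let $X_A\in\mathbb C^{2n\times r}$ be matrices and $y_A$ be vectors, both depending arbitrarily on $A$. We claim that there are vectors $y'_A$ such that the Gram matrices of the two families
\[|X_A\oplus y_A\rangle\qquad\text{and}\qquad|\Lambda^{-1}f(M)X_A\oplus y'_A\rangle\]
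are at $\|\cdot\|_\Delta$-distance $O(\sqrt\ell/w)\max_A\nu(X_A)$.

To prove this, consider the path
\[x_A(u)=\Big(t\mapsto e^{i\sgn(t)\min\{u,|t|\}M}X_A\Big)\oplus y_A,\]
whose first part lies in $L^2(\bar\mu;\mathbb C^{2n\times r})$. At $u=0$, it has the same inner products as $X_A\oplus y_A$. As $u\to\infty$, its first part tends to $t\mapsto e^{itM}X_A$. The component of this limit along the unit function $d\mu/d|\mu|$ is $\Lambda^{-1}f(M)X_A$. We let $y'_A$ consist of the orthogonal remainder and $y_A$.

Let $\chi_u(t)=\sgn(t)\mathbf 1[|t|>u]$. Let $K_e(u)$ act as $\chi_u(t)K_e$ on the first part and as zero on $y_A$. It is self-adjoint, the norms $\|x_A(u)\|$ are constant, and for almost every $u$,
\[\partial_u\langle x_A,x_{A'}\rangle=i\sum_e(R'_e-R_e)\langle x_A,K_e(u)x_{A'}\rangle.\]
By~\eqref{eq:coh}, Lemma~\ref{lem:path} applies to $\psi_A=|x_A\rangle$ and $\phi_{A,e}=|x_A;K_e(u)x_A\rangle$. It remains to bound $\Phi$. First,
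\[\sum_e\|K_e(u)x_A\|^2=n\,\omega(u)\|X_A\|_F^2.\]
Second, $\langle x_A,K_e(u)x_A\rangle=\tr(K_eQ)$, where
\[Q=\int\chi_u(t)\,e^{i\sgn(t)uM}X_AX_A^*e^{-i\sgn(t)uM}\,\bar\mu(dt).\]
Thus $\sum_e|\tr(K_eQ)|^2\le2\|Q\|_F^2\le2\omega(u)^2\|X_A^*X_A\|_F^2$. We may therefore take $\Phi(u)=\sqrt{2\omega(u)}\max_A\nu(X_A)$, and the claim follows from~\eqref{eq:tail}.

\emph{Step 4: two passes.} Write $F_1=F_{\ell/2,\ell/4}$ and $F_2=F_{\ell,w}$, with normalizations $\Lambda_1,\Lambda_2$. Start from the input-independent coherent state of $\frac12\Lambda_1\Lambda_2\binom0X$. Apply Step 3 with $F_1$ and then with $F_2$. Since $f$ is even, $f(M)\binom0X=\binom0{F(H)X}$ for either filter.

The first pass has length $\wt O(\nu_1/\sqrt\ell)$. The matrix entering the second pass is $\frac12\Lambda_2F_1(H)X$. Here $F_1(H)=F_1(H)\Pi_\ell$ is a contraction, so $\nu(F_1(H)X)\le\nu_2$. The second pass therefore has length $\wt O(\nu_2\sqrt\ell/w)$. Finally $F_2F_1=F_2$, so the last Gram matrix is
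\[\exp\big(-\|F_2(H)X-F_2(H')X\|_F^2/8\big)\cdot\langle y_A|y_{A'}\rangle\]
for some vectors $y_A$, where $H'=A'^\top A'$. This is the Gram matrix of the square roots of the densities of $F_2(H)X+G$, tensored with $|y_A\rangle$. Apply the triangle inequality and Lemma~\ref{lem:lmrss} on the set of inputs satisfying the promises, and measure the first factor.
\end{proof}

\section{Quantum Low-Rank Approximation}\label{sec:lra}

Until Section~\ref{sec:relative}, we know a matrix $B$ of rank at most $k$ with $\|A-B\|_F\le1$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $H$, so that $\sum_{i>k}\lambda_i\le1$. We may assume $\epsilon\ge n^{-2}$, since otherwise the budget allows reading $A$. Set
\[\tau=\frac\epsilon k,\qquad r=\lceil C_1(k+\log n)\rceil,\qquad\tau'=C_2\tau\log n,\qquad{\cal T}=\sqrt k\Big(\frac n{\sqrt\tau}+\frac{\sqrt n}\tau\Big)=\frac{nk}{\sqrt\epsilon}+\frac{\sqrt n\,k^{1.5}}\epsilon.\]
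Here $C_1$ is a large constant, and $C_2$ is large in terms of $C_1$.

\subsection{A Power Method with Widening Filters}

Algorithm~\ref{alg:range} takes a level $\ell\in[2\tau,3/k]$ and a count $p\in[k,2m]$, where $m:=\min\{n,7/\ell\}\ge k$. At most $k+4/\ell$ eigenvalues exceed $\ell/4$, so $\Pi_\ell$ has rank at most $m$. We call $(\ell,p)$ \emph{valid} if at most $p$ eigenvalues exceed $\ell-\tau$.

\begin{algorithm}[!ht]
\caption{Sampling the range above a level.}\label{alg:range}
\begin{algorithmic}[1]
\Procedure{QRange}{$\ell,p$}
\State $N_t\gets4^tp$ for $t\ge0$, and $T\gets$ the least $t$ with $N_t\ge n+m\ell/\tau$
\State $X_0\gets G_0\in\R^{n\times r}$
\For{$t=1\to T$}
\State $w_t\gets\min\{\ell/2,\ \tau\max\{1,N_t/m\}\}$
\State $X_t\gets2F_{\ell,w_t}(H)X_{t-1}+G_t$ \Comment{Lemma~\ref{lem:filter}, with the promises~\eqref{eq:promise}}
\EndFor
\State \Return $Y\gets2^{-T}AX_T+\sqrt{\tau p/n}\,G$ \Comment{Lemma~\ref{lem:linear}}
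\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:run}
Algorithm~\ref{alg:range} can be run with $\wt O({\cal T})$ queries. If $(\ell,p)$ is valid, then with high probability its output coincides with a matrix whose coordinates in the left singular basis of $A$ are independent centered Gaussians. Their variance $c_i$ in direction $i$ satisfies
\begin{equation}\label{eq:var}
c_i\ge\lambda_i\ \text{ if }\lambda_i\ge\ell,\qquad c_i\le\frac{7\tau p\lambda_i}{m(\ell-\lambda_i)}+\frac{\tau p}n\ \text{ if }\lambda_i\le\ell-\tau.
\end{equation}
\end{lemma}
\begin{proof}
We analyze the process with exact samples and check that it keeps its promises.

\emph{Variances.} In the eigenbasis of $H$, the entries of $X_t$ are independent Gaussians. Their variances in direction $i$ obey
\[s_{0,i}=1,\qquad s_{t,i}=4F_{\ell,w_t}(\lambda_i)^2s_{t-1,i}+1.\]
So $s_{t,i}\le\frac434^t$ for all $i$, and $s_{t,i}\ge4^t$ if $\lambda_i\ge\ell$.

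Now let $x=\ell-\lambda_i\ge\tau$. Every step with $w_t\le x$ resets the variance to $1$. In particular, $s_{t,i}=1$ for all $t$ if $x\ge\ell/2$. Let $t'$ be the last such step up to time $t$, or $0$ if there is none. Then $s_{t,i}\le\frac434^{t-t'}$. If $t'<t$, then $w_{t'+1}>x\ge\tau$, which forces $\tau4^{t'+1}p/m>x$. If $t'=t$, then $s_{t,i}=1$. In both cases,
\begin{equation}\label{eq:s}
s_{t,i}\le1+\frac{6N_t\tau}{mx}.
\end{equation}
We have $c_i=4^{-T}\lambda_is_{T,i}+\tau p/n$ and $4^{-T}=p/N_T\le\tau p/(m\ell)\le\tau p/(mx)$. This proves~\eqref{eq:var}.

\emph{Promises.} Validity and~\eqref{eq:s} give $\sum_{\lambda_i>\ell/4}s_{t,i}=O(m+N_t)$ and $\sum_is_{t,i}=O(n+N_t)$. Also $r\max_is_{t,i}=O(N_t\log n)$, since $p\ge k$. By Lemma~\ref{lem:gauss}, with high probability $\|X_t\|^2=\wt O(n+N_t)$ and $\|\Pi_\ell X_t\|^2=\wt O(m+N_t)$ for all $t$. Since $\nu(X)\le\sqrt r(\sqrt n\|X\|+\|X\|^2)$, step $t$ may use
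\begin{equation}\label{eq:promise}
\nu_1=\wt O\big(\sqrt k\,(n+N_t)\big),\qquad\nu_2=\wt O\big(\sqrt k\,(\sqrt{n(m+N_t)}+m+N_t)\big).
\end{equation}

\emph{Queries.} We have $N_t\le4(n+m\ell/\tau)$ and $T=O(\log n)$. Also $m\ell\le7$, so $m\sqrt\ell\le\sqrt{7n}$. The first term of Lemma~\ref{lem:filter} is therefore
\[\wt O\big(\sqrt k\,(n/\sqrt\ell+m\sqrt\ell/\tau)\big)=\wt O({\cal T}).\]
If $w_t=\ell/2$, the second term has the same bound. Otherwise $m+N_t\le2mw_t/\tau$ and $w_t\ge\tau$, so the second term is
\[\wt O\Big(\sqrt k\Big(\frac{\sqrt{nm\ell}}{\sqrt{w_t\tau}}+\frac{m\sqrt\ell}\tau\Big)\Big)=\wt O(\sqrt{kn}/\tau).\]
The map $A\mapsto2^{-T}AX_T$ has Hilbert--Schmidt norm $2^{-T}\sqrt n\|X_T\|_F=\wt O(\sqrt{nkp})$, because $N_T\ge n$. The last line thus costs $\wt O(n\sqrt{k/\tau})$. We return zero if this norm bound fails, so the query bound also holds for invalid pairs.
\end{proof}

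\begin{lemma}\label{lem:ritz}
Let $(\ell,p)$ be valid, let $j\le k$, and let $\ell\le\lambda\le\lambda_j$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda=\ell$, and at least $p/4$ eigenvalues are at least $\ell$;
\item[(b)] $p=2k$, and $\lambda-\lambda_i\le(2\lambda/\ell)(\ell-\lambda_i)$ for all $i>2k$.
\end{enumerate}
Then with high probability the column span $S$ of $Y$ satisfies $\sigma_j(P_SA)^2\ge\lambda-\tau'$.
\end{lemma}
\begin{proof}
Write row $i$ of $Y$ in the left singular basis as $\sqrt{c_i}\,g_i$, with independent standard Gaussian vectors $g_i\in\R^r$. By Courant--Fischer, it suffices to show that the quadratic form
\[z\mapsto\|A^\top Yz\|^2-(\lambda-\tau')\|Yz\|^2=\sum_ic_i(\lambda_i-\lambda+\tau')\langle g_i,z\rangle^2\]
is positive definite on some $j$-dimensional subspace. Let
\[I_+=\{i:\lambda_i\ge\lambda\},\qquad I_0=\{i\le2k\}\setminus I_+,\qquad I_-=\{i>2k:\lambda_i\le\ell-\tau\}.\]
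Other indices exist only in case (a), and their coefficients are nonnegative.

For $i\in I_-$, the inequality in (b) holds in both cases. By~\eqref{eq:var}, the coefficient of $i$ is at least $-b_i$, where
\[b_i=\tau p\lambda\Big(\frac{14\lambda_i}{m\ell}+\frac1n\Big).\]
Since $\sum_{I_-}\lambda_i\le\min\{1,n\ell\}\le m\ell$, we have $\sum b_i\le15\tau p\lambda$. Also $\max b_i\le15\tau p\lambda/k$. By Lemma~\ref{lem:gauss}(2), these indices contribute at least $-O(\tau p\lambda\log n)\|z\|^2$.

Restrict $z$ to the orthogonal complement of $\{g_i:i\in I_0\}$, which has dimension $r'\ge r/2$. On this space, the rows indexed by $I_+$ form an $|I_+|\times r'$ Gaussian matrix $G_+$, with $|I_+|\ge j$. Apply Lemma~\ref{lem:gauss}(1) to $j$ of its rows, and also to $j$ of its columns if $|I_+|\ge r$. With high probability,
\[\sigma_j(G_+)^2=\Omega(\max\{r,|I_+|\})=\Omega(p).\]
Each coefficient in $I_+$ is at least $\lambda\tau'$. These indices therefore contribute $\Omega(\tau'p\lambda)\|z\|^2$ on a $j$-dimensional subspace. For large $C_2$, this exceeds the negative contribution.
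\end{proof}

\subsection{Additive Error}

\begin{lemma}\label{lem:core}
Let $S\subseteq\R^n$ have dimension $\wt O(k)$ and orthonormal basis $U$. A procedure $\textsc{QCore}(S)$ makes $\wt O({\cal T})$ queries and outputs $U$, a matrix $V$ with orthonormal columns, and a matrix $\wh C$. With high probability, $C:=U^\top AV$ satisfies
\[\sigma_j(C)^2\ge\sigma_j(P_SA)^2-\tau\ \text{ for all }j,\qquad\|\wh C-C\|\le\epsilon/\sqrt k,\qquad\|\wh C-C\|_F\le\epsilon.\]
\end{lemma}
\begin{proof}
Let $s=\max\{k,\dim S\}$. Sample $A^\top U+\frac13\sqrt{\tau/n}\,G$ by Lemma~\ref{lem:linear}, using $\wt O(n\sqrt{s/\tau})$ queries, and let $V$ be an orthonormal basis of its span. The noise has norm at most $\sqrt\tau$ with high probability. Then $\|U^\top A(I-VV^\top)\|^2\le\tau$, and hence $CC^\top\succeq U^\top AA^\top U-\tau I$.

Next sample $\wh C=C+\eta G$ with $\eta=\epsilon/(6s\sqrt{\log n})$. The map $A\mapsto U^\top AV$ has Hilbert--Schmidt norm at most $s$, so this takes $\wt O(k^2/\epsilon)\le\wt O({\cal T})$ queries. With high probability $\|\eta G\|\le\epsilon/\sqrt s$, which gives both error bounds.
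\end{proof}

\begin{lemma}\label{lem:test}
For $\ell\le3/k$, a procedure $\textsc{Test}(\ell)$ makes $\wt O({\cal T})$ queries and either rejects, or accepts with a subspace $S_\ell$ of dimension $\wt O(k)$. With high probability, it accepts if $\ell\le\lambda_k$, and $\sigma_k(P_{S_\ell}A)^2\ge\ell-4\tau'$ if it accepts.
\end{lemma}
\begin{proof}
If $\ell\le3\tau'$, accept with $S_\ell=\{0\}$. Otherwise, run $\textsc{QRange}(\ell-b\tau,2^ak)$ for all integers $0\le b\le\log_2n$ and all integers $a\ge0$ for which the count is in range. Let $S_\ell$ be the span of all outputs. Run $\textsc{QCore}(S_\ell)$, and accept if
\[\sigma_k(\wh C)\ge\sqrt{\ell-3\tau'}-\epsilon/\sqrt k.\]
On acceptance, $\sigma_k(P_{S_\ell}A)\ge\sigma_k(C)\ge\sqrt{\ell-3\tau'}-2\epsilon/\sqrt k$. So $\sigma_k(P_{S_\ell}A)^2\ge\ell-3\tau'-4\epsilon\sqrt{\ell/k}\ge\ell-3\tau'-7\tau$, as required.

Suppose $\ell\le\lambda_k$, and let $n_b\ge k$ count the eigenvalues that are at least $\ell-b\tau$. Since all $n_b\le n$, some $b\le\log_2n$ has $n_{b+1}\le2n_b$. Choose $p=2^ak\in[n_{b+1},2n_{b+1}]$. This count is in range, $(\ell-b\tau,p)$ is valid, and case (a) of Lemma~\ref{lem:ritz} holds with $j=k$. Hence $\sigma_k(C)^2\ge\ell-b\tau-\tau'-\tau\ge\ell-3\tau'$, and the procedure accepts.
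\end{proof}

\begin{algorithm}[!ht]
\caption{Low-rank approximation from a known $B$ with $\|A-B\|_F\le1$.}\label{alg:lra}
\begin{algorithmic}[1]
\Procedure{QRefine}{$A,B,k,\epsilon$}
\State $\lo\gets0$, $\hi\gets\tau\lceil2/\epsilon\rceil$, $S\gets\{0\}$ \Comment{$2/k\le\hi\le3/k$}
\While{$\hi-\lo>\tau$}
\State $\ell\gets$ a multiple of $\tau$ nearest to $(\lo+\hi)/2$
\State \textbf{if} $\textsc{Test}(\ell)$ accepts \textbf{then} $\lo\gets\ell$, $S\gets S+S_\ell$ \textbf{else} $\hi\gets\ell$
\EndWhile
\For{$\ell=2/k$ and each $\ell=\hi+2^a\tau\le2/k$ with $a=0,1,\ldots$}
\State Add the columns of $\textsc{QRange}(\ell,2k)$ to $S$
\EndFor
\State $(U,V,\wh C)\gets\textsc{QCore}(S)$
\State \Return $U\wh C_kV^\top$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:additive}
Algorithm~\ref{alg:lra} makes $\wt O({\cal T})$ queries. With high probability, its output $B'$ satisfies $\|A-B'\|_F^2\le\OPT+O(\epsilon\log n)$.
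\end{lemma}
\begin{proof}
There are polylogarithmically many calls, so the query bound holds and $\dim S=\wt O(k)$. Enlarging $S$ cannot decrease any $\sigma_j(P_SA)$. By Lemma~\ref{lem:test}, the search ends with
\begin{equation}\label{eq:search}
\hi=\lo+\tau,\qquad\sigma_k(P_SA)^2\ge\lo-4\tau',\qquad\text{and }\ \lambda_k<\hi\ \text{ if }\lambda_k<2/k.
\end{equation}
We claim that the final $S$ satisfies $\sigma_j(P_SA)^2\ge\lambda_j-5\tau'$ for every $j\le k$. There are three cases.
\begin{itemize}
\item If $\lambda_j<\hi+\tau$, the claim follows from~\eqref{eq:search} and $\sigma_j\ge\sigma_k$.
\item If $\lambda_j\ge2/k$, consider the call with $\ell=2/k$. Every $i>2k$ has $\lambda_i\le1/k=\ell/2$. So the pair is valid, and Lemma~\ref{lem:ritz}(b) applies with $\lambda=\lambda_j$.
\item Otherwise $\lambda_k<2/k$, and $\hi+2^a\tau\le\lambda_j<\hi+2^{a+1}\tau$ for some $a\ge0$. Consider $\ell=\hi+2^a\tau$. Every $i\ge k$ has $\lambda_i<\hi\le\ell-\tau$, and thus $\lambda_j-\lambda_i\le2(\ell-\lambda_i)$. Again Lemma~\ref{lem:ritz}(b) applies.
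\end{itemize}
By Lemma~\ref{lem:core}, $\|C_k\|_F^2\ge\|A_k\|_F^2-6k\tau'$. Moreover, $\|C-\wh C_k\|_F\le\|C-C_k\|_F+2\epsilon$, and $\|C-C_k\|_F\le\sqrt{\OPT}\le1$. By Pythagoras,
\[\|A-B'\|_F^2=\|A\|_F^2-\|C\|_F^2+\|C-\wh C_k\|_F^2\le\|A\|_F^2-\|C_k\|_F^2+8\epsilon\le\OPT+6k\tau'+8\epsilon.\qedhere\]
\end{proof}

\subsection{Relative Error}\label{sec:relative}

We now drop the assumption that $B$ is known.

\begin{lemma}\label{lem:start}
With $\wt O(nk)$ queries and with high probability, we can find $B$ of rank at most $k$ with $\|A-B\|_F\le18n^2\sqrt{\OPT}$.
\end{lemma}
\begin{proof}
A step of complete pivoting on $A$ minus a known matrix takes $\wt O(n)$ queries: find the pivot by Lemma~\ref{lem:grover}, and read its row and column. The new residual is again $A$ minus a known matrix.

Take $k+1$ steps on $A$, and keep the residual that precedes the smallest pivot. By Lemma~\ref{lem:pivot}, this gives $B$ of rank at most $k$ with $\|A-B\|_F\le\kappa\sqrt{\OPT}$ for $\kappa=4^kn$.

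Given such a $B$ for any $\kappa\ge1$, take $4k$ steps on $E=A-B$. We have $\sigma_1(E)\le\kappa\sqrt{\OPT}$ and $\sigma_{2k+1}(E)\le\sigma_{k+1}(A)\le\sqrt{\OPT}$. By the product bound in Lemma~\ref{lem:pivot}, the smallest pivot is at most $\sqrt{\kappa\OPT}$. So we know a matrix $B'$ with $\|A-B'\|_F\le n\sqrt{\kappa\OPT}$. Its truncation satisfies
\[\|A-B'_k\|_F\le\sqrt{\OPT}+2\|A-B'\|_F\le3n\sqrt\kappa\,\sqrt{\OPT}.\]
Each such phase replaces $\kappa/(9n^2)$ by its square root, so $O(\log(k+1))$ phases suffice.
\end{proof}

\begin{theorem}\label{thm:upper}
For $A\in\R^{n\times d}$ with $k\le d\le n$ and $\epsilon\in(0,1]$, a quantum algorithm achieves~\eqref{eq:lra} with probability $0.99$ using $\wt O(\min\{nd,\ nk/\sqrt\epsilon+\sqrt n\,k^{1.5}/\epsilon\})$ queries.
\end{theorem}
\begin{proof}
Reading $A$ takes $nd$ queries. For the other bound, pad $A$ with zero columns to make it square, and start from Lemma~\ref{lem:start}. In each round, compute $\rho\in[\|A-B\|_F,2\|A-B\|_F]$ by Lemma~\ref{lem:grover}, and stop if $\rho=0$. Run Algorithm~\ref{alg:lra} on $A/\rho$ and $B/\rho$ with accuracy $c/\log n$, for a small constant $c$, and rescale the output. The new squared error is at most $\OPT+\frac12\|A-B\|_F^2$. After $O(\log n)$ rounds it is at most $3\OPT$. One more round with accuracy $c\epsilon/\log n$ gives $(1+\epsilon)\OPT$. Deleting the padded columns increases neither the rank nor the error.
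\end{proof}

\subsection{Principal Component Analysis}

\begin{theorem}\label{thm:pca}
Let $\alpha,\gamma\in(0,1]$. Let $A$ be symmetric, with $\|A\|\le1$ and a gap of at least $\gamma$ after its $k$-th largest eigenvalue. With probability $0.99$, its top-$k$ eigenprojector can be computed within $\alpha$ in spectral norm using $\wt O(n^{1.5}\sqrt k/(\gamma\alpha^2))$ queries.
\end{theorem}
\begin{proof}
Replace $A$ by $(A+2I)/(3\sqrt n)$ and take $B=0$. Then $\lambda_i\in[1/(9n),1/n]$ for all $i$, and $\lambda_k-\lambda_{k+1}\ge2g$ for $g=\gamma/(9n)$. Choose $\epsilon$ so that $\tau'=c\alpha^2g$ for a small constant $c$. With this choice, $\cal T$ is within the stated bound.

Run the search of Algorithm~\ref{alg:lra}. By~\eqref{eq:search}, $\lambda_k<\hi\le\lambda_k+g/2$. Put $\ell=\hi-g/2$, so that $\lambda_{k+1}+g\le\ell\le\lambda_k$ and $m=n$. The pair $(\ell,k)$ is valid. Let $Y=\textsc{QRange}(\ell,k)$, and write $Y=Y_1+Y_2$, where $Y_1$ is the projection of $Y$ onto the top-$k$ eigenspace.

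By~\eqref{eq:var}, $c_i\ge1/(9n)$ for $i\le k$, and $c_i\le8\tau k/(n^2g)$ for $i>k$. Lemma~\ref{lem:gauss} gives $\sigma_k(Y_1)^2=\Omega(k/n)$ and $\|Y_2\|^2=O(\tau k/(ng))$. By Wedin's perturbation theorem, the projector onto the top-$k$ left singular vectors of $Y$ is within $O(\|Y_2\|/\sigma_k(Y_1))=O(\sqrt{\tau/g})\le\alpha$ of the projector onto the range of $Y_1$.
\end{proof}

\section{Running Time and Tensor Low-Rank Approximation}\label{sec:tensor}

Fix $q\ge2$, let $A\in\R^{n_1\times\dots\times n_q}$, and put $N=n_1\cdots n_q$. The rank of a tensor is the least number of outer products that sum to it. Let $\OPT(A)$ be the infimum of $\|A-T\|_F^2$ over tensors $T$ of rank at most $k$, and write $\OPT=\OPT(A)$. The unfolding $A_{(a)}$ is the matrix whose columns are the mode-$a$ fibers of $A$. For matrices $U_a$ with orthonormal columns, $\mathbf U=U_1\otimes\dots\otimes U_q$ is an isometry from small tensors to large ones. Neither $\mathbf U$ nor $\mathbf U^\top$ increases rank.

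\begin{lemma}\label{lem:project}
If $\|(I-U_aU_a^\top)A_{(a)}\|^2\le\eta/k$ for every $a$, then
\[\|A-\mathbf U\mathbf U^\top A\|_F^2+\OPT(\mathbf U^\top A)\le\OPT(A)+q\eta.\]
\end{lemma}
\begin{proof}
Let $P=U_1U_1^\top$ act on the first mode, and let $T$ have rank at most $k$. The first unfolding of $(I-P)T$ has rank at most $k$. By Eckart--Young,
\[\|A-T\|_F^2=\|P(A-T)\|_F^2+\|(I-P)(A-T)\|_F^2\ge\OPT(PA)+\|(I-P)A\|_F^2-\eta.\]
Passing from $A$ to $PA$ multiplies every other unfolding on the right by a projector, so the hypothesis persists. Repeat for the remaining modes. The parts removed are mutually orthogonal, so their squared norms add.
\end{proof}

\begin{lemma}\label{lem:round}
Let $B=\mathbf UC$ be given, with $C$ of side $O(k/\epsilon)$, and put $R=A-B$. In time $(\sqrt N+\sum_an_a)\poly(k/\epsilon,1/\xi,\log N)$ and with probability $1-O(\xi)$, we can compute $\wh{\mathbf U}$ and a tensor $\wh C$ of side at most $s=k+\lceil k/\epsilon\rceil$ such that, for all $Z$,
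\[\|\wh C-Z\|_F^2\le(1+\epsilon)\OPT(\wh C)\ \Longrightarrow\ \|A-\wh{\mathbf U}Z\|_F^2\le\OPT+O(\epsilon)(\OPT+\|R\|_F^2).\]
\end{lemma}
\begin{proof}
\emph{Step 1: enlarge the bases.} An entry of $R$ costs one query and $\poly(k/\epsilon)$ time. If $R\ne0$, use Lemma~\ref{lem:grover} to draw $h=\lceil k^2/(\epsilon^2\xi)\rceil$ entries of $R$ by squared magnitude. Add the mode-$a$ fibers of $R$ through these entries to the span of $U_a$, and let $U'_a$ be an orthonormal basis of the result.

These fibers are independent length-squared samples of the columns of $R_{(a)}$. After the usual rescaling, they form a matrix $Y$ with $\E\|R_{(a)}R_{(a)}^\top-YY^\top\|_F^2\le\|R\|_F^4/h$, by~\cite{dkm06}. The projector $I-U'_aU_a'^\top$ annihilates $Y$ and $B_{(a)}$. Hence, with probability $1-\xi$,
\[\|(I-U'_aU_a'^\top)A_{(a)}\|^2\le\epsilon\|R\|_F^2/k.\]

\emph{Step 2: estimate the small tensor.} Let $C^\star=\mathbf U'^\top A=\mathbf U'^\top B+\mathbf U'^\top R$. The first term is known. An entry of the second is $\langle R,v\rangle$ for a known unit product tensor $v$. Draw a position $e$ with probability $v_e^2$, one mode at a time. Then $R_e/v_e$ has mean $\langle R,v\rangle$ and variance at most $\|R\|_F^2$. Averaging $\poly(k/\epsilon,1/\xi)$ samples per entry gives $C'$ with $\|C'-C^\star\|_F\le\epsilon\|R\|_F/\sqrt k$, with probability $1-\xi$.

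\emph{Step 3: truncate.} Let $V_a$ consist of the top $s$ left singular vectors of $C'_{(a)}$, or a full basis if that matrix has fewer rows. Then
\[\|(I-V_aV_a^\top)C^\star_{(a)}\|\le\sigma_{s+1}(C^\star_{(a)})+2\|C'-C^\star\|_F\le\sqrt{\epsilon\OPT/k}+2\epsilon\|R\|_F/\sqrt k.\]
Output $\wh{\mathbf U}=\mathbf U'\mathbf V$ and $\wh C=\mathbf V^\top C'$. Put $E=\wh{\mathbf U}^\top A$. Lemma~\ref{lem:project}, applied first to $A$ and then to $C^\star$, gives
\[\|A-\wh{\mathbf U}E\|_F^2+\OPT(E)\le\OPT+O(\epsilon)(\OPT+\|R\|_F^2).\]
We have $\|\wh C-E\|_F\le\epsilon\|R\|_F$, and $\sqrt{\OPT(\cdot)}$ is $1$-Lipschitz. So every $Z$ as in the statement has $\|E-Z\|_F\le\sqrt{(1+\epsilon)\OPT(E)}+3\epsilon\|R\|_F$. To conclude, use $\OPT(E)\le\OPT$ and $\|A-\wh{\mathbf U}Z\|_F^2=\|A-\wh{\mathbf U}E\|_F^2+\|E-Z\|_F^2$.
\end{proof}

\begin{theorem}\label{thm:tensor}
Let $\epsilon\in(0,1]$. In time $(\sqrt N+\sum_an_a)\poly(k/\epsilon,\log N)$, a quantum algorithm outputs $\mathbf U$ and a tensor $C$ of side $O(k/\epsilon)$ such that, with probability $0.99$, every $Z$ with $\|C-Z\|_F^2\le(1+\epsilon)\OPT(C)$ satisfies
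\[\|A-\mathbf UZ\|_F^2\le(1+O(\epsilon))\OPT.\]
Within the same time, it finds such a $Z$ of rank $k\cdot O(k/\epsilon)^{q-2}$, and of rank at most $k$ when $q=2$. Any algorithm with a finite approximation ratio makes $\Omega(\sqrt N)$ queries.
\end{theorem}
\begin{proof}
\emph{Initial solution.} Take $k+1$ steps of complete pivoting on each $A_{(a)}$, storing only the pivot columns. An entry of a residual can be computed from $O(k)$ entries of $A$, so each pivot takes time $\wt O(\sqrt N+n_a)\poly(k)$.

Keep the residual that precedes the smallest pivot. Let $L$ consist of the earlier pivot columns of the residuals, each divided by its pivot, and let $\cal I$ be the set of their pivot rows. The kept residual equals $(I-Q_a)A_{(a)}$, where $Q_ax=LL_{\cal I}^{-1}x_{\cal I}$. By Lemma~\ref{lem:pivot} and its proof,
\[\|Q_a\|\le2^k\sqrt{kn_a},\qquad\|(I-Q_a)A_{(a)}\|_F\le4^k\sqrt N\,\sigma_{k+1}(A_{(a)})\le4^k\sqrt{N\OPT}.\]
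The tensor $B=(Q_1\otimes\dots\otimes Q_q)A$ can be written as $\mathbf UC$, with $C$ of side at most $k$, after reading at most $k^q$ entries. Telescoping over the modes gives $\|A-B\|_F^2\le2^{O(k)}\poly(N)\OPT$.

\emph{Refinement.} Apply Lemma~\ref{lem:round} with a small constant accuracy and $Z=\wh C$. This replaces $\|R\|_F^2$ by at most $2\OPT+\frac12\|R\|_F^2$. After $O(k+\log N)$ rounds, $\|R\|_F^2\le5\OPT$. A last round with accuracy $\epsilon$ gives the first claim. We take $\xi$ to be a small multiple of the inverse number of rounds.

\emph{The remaining claims.} Let $Z_{(1)}$ be a best rank-$k$ approximation of the matrix $C_{(1)}$. Then $\|C-Z\|_F^2\le\OPT(C)$. Moreover, $Z$ is a sum of $k$ products of a vector with an order-$(q-1)$ tensor of side at most $s$, so its rank is at most $ks^{q-2}$. For the lower bound, the zero tensor and the tensors with one nonzero entry all have $\OPT=0$. Distinguishing them is unstructured search~\cite{bbc01}.
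\end{proof}

For $q\ge3$, obtaining rank $k$ requires no further access to $A$. What remains is the classical problem studied in~\cite{swz19}, on the tensor $C$, whose dimensions do not depend on $N$.

\section{Lower Bounds}\label{sec:lb}

\subsection{Recovering Planted Signs}

Let $c>0$ be a small absolute constant. Let $d$ be large, $k\le cd$, and $\sqrt{k/d}\le\delta\le c\sqrt{d/k}$. Put
\[h=c\sqrt{kd}/\delta\in[k,cd],\qquad t_0=\frac h{2\ln(d+1)}.\]
Let $W\in\R^{d\times k}$ have orthonormal columns, and let $K\subseteq\R^d$ be a subspace. We call $(W,K)$ \emph{spread} if every ${\cal I}\subseteq[d]$ with $|{\cal I}|\le2t_0$ satisfies
\[\|W_{\cal I}\|^2\le C_0h/d\qquad\text{and}\qquad\|(P_K)_{{\cal I},{\cal I}}\|\le1/2,\]
where $W_{\cal I}$ is the restriction to the rows in $\cal I$.

\begin{lemma}\label{lem:spread}
There is an absolute constant $C_0$ such that the following holds for all small enough $c$. If $W$ is a uniformly random frame and $K$ is a uniformly random subspace of dimension at most $2cd$, not necessarily independent, then $(W,K)$ is spread with probability $0.99$.
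\end{lemma}
\begin{proof}
A uniform $d\times b$ frame with $b\le d/4$ is distributed as $V=G(G^\top G)^{-1/2}$. There are at most $e^h$ sets $\cal I$. By Lemma~\ref{lem:gauss}, except with probability $e^{-d/32}+e^{-6}$, we have $\sigma_b(G)\ge\sqrt d/4$ and $\|G_{\cal I}\|\le\sqrt b+\sqrt h+\sqrt{2h+12}$ for all $\cal I$. Then $\|V_{\cal I}\|^2=O((b+h)/d)$. Apply this to $W$, where $b\le h$, and to a frame of $K$, where $b+h\le3cd$.
\end{proof}

A \emph{rounding} of a real vector or matrix applies a fixed measurable map with finite range to each entry.

\begin{lemma}[One row]\label{lem:row}
Fix a spread pair $(W,K)$. Let $x=g+\delta Wz$, where $g\sim N(0,I-P_K)$ and $z\in\{\pm1\}^k$ is uniform and independent of $g$. An algorithm that makes $t\le t_0$ queries to a rounding of $x$ outputs a string within Hamming distance $k/100$ of $z$ with probability at most $0.58$.
\end{lemma}
\begin{proof}
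\emph{Step 1: analytic continuation.} Insert before each query the projectors onto the $d$ possible indices and the idle index. This writes the final state as a sum of $(d+1)^t$ vectors of norm at most $1$, each depending on at most $t$ coordinates of $x$. So the probability $p_y(x)$ of the output $y\in\{\pm1\}^k$ is a sum of at most $e^h$ functions of modulus at most $1$. Each depends on a set $\cal I$ of at most $2t_0$ coordinates.

For $s\in\R^k$, let $q_y(s)=\E_gp_y(g+Ws)\in[0,1]$. The vector $g_{\cal I}$ has covariance $\Sigma\succeq I/2$, and hence has a density $\varphi$. The term belonging to $\cal I$ is the integral of a function bounded by $1$ against $\varphi(\cdot-W_{\cal I}s)$. It extends to an entire function of $s\in\mathbb C^k$. For real $v,b$,
\[|\varphi(v-ib)|=\varphi(v)\,e^{b^\top\Sigma^{-1}b/2}\le\varphi(v)\,e^{\|b\|^2}.\]
Therefore $q_y$ is entire, and $|q_y(s)|\le\exp(h+C_0h\|\operatorname{Im}s\|^2/d)$.

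\emph{Step 2: approximation by polynomials.} Fix $z$, and let $F(\zeta)=q_y(\zeta\delta z)$ and $Y=\sqrt{d/(C_0k)}/\delta$. We have $|F|\le1$ on the real line and $|F|\le e^{2h}$ on the strip $|\operatorname{Im}\zeta|\le Y$. By the three-lines theorem, on this strip
\[|F(\zeta)|\le e^{2h|\operatorname{Im}\zeta|/Y}=e^{k|\operatorname{Im}\zeta|/\varrho},\qquad\varrho:=\frac1{2c\sqrt{C_0}}.\]
Since $Y=2h\varrho/k\ge\varrho$, we get $|F|\le e^k$ on the disc of radius $\varrho$. By Cauchy's estimate, the $j$-th Taylor coefficient of $F$ has modulus at most $e^k\varrho^{-j}$. This coefficient is a real polynomial of degree $j$ in $z$.

Truncate at degree $D=\lfloor k/100\rfloor$. For small enough $c$, the error at $\zeta=1$ is at most $2e^k\varrho^{-k/100}\le\eta:=2^{-k}/100$, for all $k\ge1$. Adding $\eta$ gives polynomials $f_y$ of degree at most $D$ with
\[0\le q_y(\delta z)\le f_y(z)\le q_y(\delta z)+2\eta\qquad\text{for all }z\in\{\pm1\}^k.\]

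\emph{Step 3: counting.} Let $b=\sum_{j\le D}\binom kj\le2^{0.09k}$. Since $f_y\ge0$, each of its at most $b$ Fourier coefficients has modulus at most $\E f_y$. So $f_y\le b\E f_y$ pointwise. Also $\sum_y\E f_y\le1.02$. Each $y$ is within distance $k/100$ of exactly $b$ strings. The success probability is therefore at most
\[\sum_y2^{-k}\,b\cdot b\E f_y\le1.02\cdot2^{-0.82k}\le0.58.\qedhere\]
\end{proof}

Now let $W$ be uniformly random, let $Z\in\{\pm1\}^{m\times k}$ be uniform, and put $X=O+\delta ZW^\top\in\R^{m\times d}$. The noise $O$ is independent of $Z$ and has one of two distributions.
\begin{itemize}
\item \emph{Independent noise:} the rows of $O$ are independent $N(0,I-WW^\top)$ vectors.
\item \emph{Orthogonal noise}, for $m\le cd$: the rows of $O$ are a uniform orthonormal $m$-frame in $W^\perp$, multiplied by independent $\chi$ variables with $d':=d-k-m+1$ degrees of freedom.
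\end{itemize}

\begin{lemma}[Many rows]\label{lem:rows}
For either noise, consider an algorithm that is given $W$ and makes $T$ queries to a rounding of $X$. If, with probability at least $0.65$, it outputs $Z$ with at most $10^{-4}mk$ wrong entries, then $T=\Omega(m\sqrt{kd}/(\delta\log d))$.
\end{lemma}
\begin{proof}
Choose $i\in[m]$ uniformly. Condition on $i$, on $W$, and on the other rows of $O$ and $Z$. Let $K$ be the span of $W$, together with the other rows of $O$ in the orthogonal case. Then row $i$ of $X$ has the distribution in Lemma~\ref{lem:row}. In the orthogonal case, this is because row $i$ of $O$ has a uniform direction in the $d'$-dimensional space $K^\perp$ and an independent $\chi_{d'}$ length. By rotation invariance and Lemma~\ref{lem:spread}, $(W,K)$ is spread with probability $0.99$.

Defer all measurements. For a rounded row $x$, let $\psi_t(x)$ be the state before query $t$, let ${\cal O}_x$ be the oracle, and let $\Pi_j$ project onto querying position $(i,j)$. The query mass on row $i$ is $\mu(x)=\sum_{t,j}\|\Pi_j\psi_t(x)\|^2$. The masses of all rows sum to at most $T$, so $\mu(x)\le100T/m$ with probability at least $0.99$.

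Let $\cal D$ be the set of rounded rows satisfying this bound. The Gram matrix $\Gamma$ of the final states telescopes as
\[1-\Gamma(x,x')=\sum_{j:x_j\ne x'_j}\sum_t\Big(\langle\Pi_j\psi_t(x),\Pi_j\psi_t(x')\rangle-\langle{\cal O}_x\Pi_j\psi_t(x),{\cal O}_{x'}\Pi_j\psi_t(x')\rangle\Big).\]
Hence $\|J-\Gamma\|_\Delta\le200T/m$ on $\cal D$. By Lemma~\ref{lem:lmrss}, an algorithm with $O(T/m)$ queries to $x$ reproduces the output distribution within $0.01$ on $\cal D$.

The original algorithm makes at most $k/100$ errors in row $i$ with probability at least $0.65\cdot0.99$. So, with probability at least $0.65\cdot0.99-0.03>0.6$, the pair $(W,K)$ is spread and the new algorithm makes at most $k/100$ errors. By Lemma~\ref{lem:row}, its query bound must exceed $t_0$. Thus $T=\Omega(mt_0)$.
\end{proof}

\subsection{Low-Rank Approximation and Principal Component Analysis}

The algorithm is run on the instances below after rounding to multiples of $n^{-30}$ in $[-n^{30},n^{30}]$. On the events we use, $\OPT\le2n^2$ and no entry is clipped. So a solution for the rounded matrix has cost at most $(1+\epsilon)\OPT+n^{-20}$ for the unrounded one. Eigenprojectors with gap $\Omega(1/n)$ move by at most $n^{-20}$.

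\begin{theorem}\label{thm:lb1}
For $k\le d\le n$ and $\epsilon\in(0,1]$, achieving~\eqref{eq:lra} on $n\times d$ matrices with probability $2/3$ requires $\Omega(\min\{nd,nk/\sqrt\epsilon\}/\log n)$ queries.
\end{theorem}
\begin{proof}
If $A$ has $k$ columns of arbitrary bits and is zero elsewhere, the output must equal $A$. This takes $\Omega(nk)$ queries, by the parity lower bound~\cite{bbc01}. We may therefore assume $k\le c_1d$ and $\epsilon\le c_1^2$, for a small constant $c_1\le c/10^3$. Increasing $\epsilon$ only makes the problem easier, so we may also assume $\epsilon\ge(k/d)^2$.

Take independent noise, $m=n-k$, $\delta=10^3\sqrt{\epsilon d/k}$, and
\[A=\begin{pmatrix}X\\n^{10}W^\top\end{pmatrix}.\]
With probability $0.99$, $\|O\|_F^2\le2md$, and then $\|X\|_F^2\le3md$. Projecting the rows onto the span of $W$ shows that $\OPT\le\|O\|_F^2$.

Let $B$ be a correct output, and let $B_1$ consist of its first $m$ rows. Let $P$ be a rank-$k$ projector with $BP=B$. By Pythagoras,
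\[n^{20}\|W^\top(I-P)\|_F^2+\|X(I-P)\|_F^2+\|XP-B_1\|_F^2\le(1+\epsilon)\|O\|_F^2+n^{-20}.\]
The first term forces $\|P-WW^\top\|\le3n^{-9}$. Hence $\|X(I-P)\|_F^2\ge\|O\|_F^2-9n^{-7}$ and $\|XPW-\delta Z\|_F\le6n^{-8}$. Since $\epsilon md\ge1/2$, it follows that
\[\|B_1W-\delta Z\|_F^2\le3\epsilon md=3\cdot10^{-6}\,\delta^2mk.\]
So the signs of $B_1W$ differ from $Z$ in at most $3\cdot10^{-6}mk$ places. Lemma~\ref{lem:rows} gives $\Omega(nk/(\sqrt\epsilon\log n))$ queries.
\end{proof}

\begin{theorem}\label{thm:lb2}
Achieving~\eqref{eq:lra} on $n\times n$ matrices with probability $2/3$ requires $\wt\Omega(\min\{n^2,\sqrt n\,k^{1.5}/\epsilon\})$ queries. The problem of Theorem~\ref{thm:main_pca} requires $\wt\Omega(\min\{n^2,n^{1.5}\sqrt k/\gamma\})$ queries, even for positive semidefinite inputs.
\end{theorem}
\begin{proof}
Choose a small constant $\xi\le c$, then a large constant $C_3$, and then a small constant $c_2$. If $k>c_2n$ or $\epsilon>c_2k/n$, the first claim follows from Theorem~\ref{thm:lb1}. Otherwise, for that claim, put $\gamma=\epsilon n/k$. For both claims we may now assume $k\le c_2n$ and $\gamma\le c_2$.

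\emph{The instance.} Take orthogonal noise with $d=n$, $m=\lfloor cn\rfloor$, and
\[\delta=C_3\max\Big\{\gamma,\sqrt{(k+\log n)/n}\Big\}\le\xi.\]
Let $A$ consist of the rows of $X/\sqrt{d'}$, then the rows of $W^\top$, and then zero rows. Write $\bar Z=Z/\sqrt m$ and $g=\delta\sqrt{m/d'}=\Theta(\delta)$. Since $OW=0$, the nonzero block of $AA^\top$ is
\[I+g\begin{pmatrix}0&\bar Z\\\bar Z^\top&0\end{pmatrix}+\begin{pmatrix}OO^\top/d'-I+g^2\bar Z\bar Z^\top&0\\0&0\end{pmatrix}.\]
The matrix $OO^\top$ is diagonal with $\chi^2_{d'}$ entries. With probability $0.99$, two bounds hold. First, $\|OO^\top/d'-I\|=O(\sqrt{\log n/n})\le\xi g$. Second, by Lemma~\ref{lem:gauss}(3), the orthonormal polar factor $Q$ of $\bar Z$ satisfies $\|\bar Z-Q\|\le\xi$. The block then equals
\[I+g\begin{pmatrix}0&Q\\Q^\top&0\end{pmatrix}+gE,\qquad\|E\|\le6\xi.\]
The matrix with blocks $Q,Q^\top$ has eigenvalues $1$ and $-1$, each with multiplicity $k$, and its other eigenvalues are $0$. By Weyl's inequality, $AA^\top$ has a gap of at least $g/2$ after its $k$-th eigenvalue. By the Davis--Kahan theorem, its top-$k$ projector $\Pi$ is within $O(\xi)$ of $\frac12\binom QI\binom QI^\top$ in spectral norm.

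\emph{Decoding.} Let the subscript $12$ denote the block formed by the first $m$ rows and by columns $m+1,\ldots,m+k$. Then $\|\Pi_{12}-\bar Z/2\|_F=O(\xi\sqrt k)$. Suppose we know a matrix $P$ with
\begin{equation}\label{eq:decode}
\|P_{12}-\Pi_{12}\|_F\le\xi\sqrt k.
\end{equation}
Each entry of $P_{12}$ whose sign differs from that of $Z$ contributes at least $1/(4m)$ to $\|P_{12}-\bar Z/2\|_F^2$. So there are $O(\xi^2mk)\le10^{-4}mk$ such entries. By Lemma~\ref{lem:rows}, finding $P$ with probability $0.65$ takes
\[\Omega\Big(\frac{n^{1.5}\sqrt k}{\delta\log n}\Big)=\wt\Omega\big(\min\{n^2,n^{1.5}\sqrt k/\gamma\}\big)\]
queries. This is the claimed bound in both cases. It remains to obtain~\eqref{eq:decode} from either problem.

\emph{Low-rank approximation.} Let $P$ be a rank-$k$ projector whose range contains the columns of a correct output. Since $\OPT\le2n$, the gap gives
\[\frac g4\|P-\Pi\|_F^2=\frac g2\big(k-\tr(P\Pi)\big)\le\tr\big((\Pi-P)AA^\top\big)\le2\epsilon n+n^{-20}=2\gamma k+n^{-20}.\]
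Hence $\|P-\Pi\|_F^2=O(k/C_3)\le\xi^2k$.

\emph{Principal component analysis.} The $2n\times2n$ matrix $\frac12I+\frac14\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$ has its spectrum inside $[0.1,0.9]$. Its gap after the $k$-th eigenvalue is at least $g/32\ge2\gamma$, so it meets the promise after rounding. The upper left $n\times n$ block of its top-$k$ projector is $\Pi/2$. An estimate of that projector with spectral error $\alpha\le\xi/4$ therefore yields~\eqref{eq:decode}. For odd dimensions, append a zero row and column.
\end{proof}

\end{document}
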